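# Dual Kac–Moody quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be an arbitrary symmetrizable Kac–Moody algebra and $\mathfrak h$ its dual Lie bialgebra. We give the dual quantum group $U_q(\mathfrak h)$ two integer forms over $\mathbb C[q,q^{-1}]$, which quantize $U(\mathfrak h)$ and the formal group of $\mathfrak g$. We construct quantum Frobenius morphisms for both forms at every root of 1. In infinite type and at roots of odd order, the image of one of them is the whole centre. As a by-product, Lusztig's quantum Frobenius map exists with no restriction on the Cartan datum or on the root of 1.

## Introduction

Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra with its standard Lie bialgebra structure, and let $\mathfrak h$ be the dual Lie bialgebra. For $\mathfrak g$ untwisted affine, Gavarini [Ga2] studied the formal Hopf algebra $U_q(\mathfrak h)=U_q(\mathfrak g)^*$, after treating finite type in [Ga1]. He gave it two integer forms, with classical limits $U(\mathfrak h)$ and $F^\infty[G]$, the algebra of functions on the formal group of $\mathfrak g$. He also constructed a quantum Frobenius morphism for each form, at roots of 1 of odd order $\ell>\max d_i$ satisfying a coprimality condition, such as $\gcd(\ell,n+1)=1$ in type $A_n^{(1)}$. These are Theorems 6.2, 6.5, 6.7 and 6.9 of [Ga2]. They rest on affine PBW bases and on the work of Beck and Kac [BK].

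We remove the hypotheses on $\mathfrak g$ and on the root of 1, and we determine the centre.

1. For **every symmetrizable** $\mathfrak g$ there are two forms of $U_q(\mathfrak h)$ over $\mathbb C[q,q^{-1}]$, with classical limits $U(\mathfrak h)$ and $F^\infty[G]$. The first is dual to a form of $U_q(\mathfrak g)$ whose limit is the function algebra of the dual Poisson group (Theorem 6.2).
2. At **every root of 1** all these forms have quantum Frobenius morphisms, and the unrestricted forms are free over the Frobenius images (Theorems 6.4 and 6.5).
3. If $\mathfrak g$ has no component of finite type and the root of 1 has odd order, the Frobenius image in the unrestricted form of $U_q(\mathfrak h)$ is **the whole centre** (Theorem 7.3). In [Ga2] a Frobenius image is only shown to be central.

Lusztig constructed his Frobenius map under restrictions on the Cartan datum and on $\ell$ [Lu, 35.1.2], and expressed the hope that they are unnecessary [Lu, 35.5.2]. McGerty [Mc] removed them when $\ell$ is prime to all the $d_i$, and Lentner [Le] treated finite type. Corollary 5.7 removes them in general.

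Among recent works, Losev, Tsymbaliuk and Vu [LTV] study De Concini–Kac forms at odd and even roots of 1 in finite type. Jiang and Jing [JJ] study integral forms and Frobenius maps in twisted affine type.

The main obstacle is that the natural unrestricted form does not exist in general. It would be built from the lattice $\mathfrak f^\vee$ dual to Lusztig's lattice $\mathfrak f$, but Berenstein and Greenstein [BG] observed that commutation relations between such elements have cyclotomic denominators. We use instead the algebra $\mathfrak S$ generated by $\mathfrak f$ and $\mathfrak f^\vee$ together, and its dual lattice $\mathcal P$.

The argument then has three steps. First, suitable powers of the Chevalley generators are central up to sign in the specialization of $\mathcal P$. Second, the Poisson algebra they generate is a Hopf subalgebra, and the Gabber–Kac theorem identifies its cotangent Lie bialgebra. Third, all the Frobenius morphisms are obtained from the inclusion of this subalgebra. The use of Poisson brackets and Poisson generators at roots of 1 comes from [DKP] and [BK, §3]. Cotangent Lie bialgebras serve a similar purpose in [AAY], and the duality near $q=1$ for nilpotent subalgebras is in [En]. The description of $U_q(\mathfrak h)$ in §4 follows [Ga2].

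## § 1. The classical objects

**1.1 Cartan data.** Fix a generalized Cartan matrix $(a_{ij})_{i,j\in I}$, with $I$ finite, and positive integers $d_i$ with $d_ia_{ij}=d_ja_{ji}$. A *datum* consists of:

- two lattices $Y,X$ in duality;
- linearly independent families $t_i\in Y$ and $\alpha_i\in X$, with $\langle t_i,\alpha_j\rangle=d_ia_{ij}$;
- sublattices of finite index $M\subseteq Y$ and $\Lambda\subseteq X$, containing the $t_i$ and the $\alpha_i$ respectively, such that each $h_i:=t_i/d_i$ is integer-valued on $\Lambda$.

The datum is *standard* if $M=Y$ and $\Lambda=X$. It is then a regular root datum in the sense of [Lu]. Other data will occur only at the far end of Frobenius morphisms.

Put $Q=\bigoplus\mathbb Z\alpha_i$ and $Q_+=\bigoplus\mathbb N\alpha_i$. For $\nu=\sum\nu_i\alpha_i$ and $\lambda\in X$, put $t_\nu=\sum\nu_it_i$ and $\nu\cdot\lambda=\langle t_\nu,\lambda\rangle$. The degree of a homogeneous element $x$ is written $|x|$.

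**1.2 The Lie bialgebras $\mathfrak g$ and $\mathfrak h$.** Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak t\oplus\mathfrak n$ be the Kac–Moody algebra with $\mathfrak t=\mathbb C\otimes Y$. By the Gabber–Kac theorem, $\mathfrak n$ is presented by the generators $e_i$ and the Serre relations [Ka, Theorem 9.11].

Write $u\wedge v=u\otimes v-v\otimes u$. The standard cobracket [Dr] is given by $\delta(\mathfrak t)=0$, $\delta(e_i)=t_i\wedge e_i$ and $\delta(f_i)=t_i\wedge f_i$. For homogeneous $x\in\mathfrak n$ we have $\delta(x)=t_{|x|}\wedge x+\delta_0(x)$, with $\delta_0(x)\in\mathfrak n\otimes\mathfrak n$. The cocycle identity becomes
$$\delta_0[x,y]=\operatorname{ad}_x\delta_0(y)-\operatorname{ad}_y\delta_0(x)-2(|x|\cdot|y|)\,x\wedge y,\qquad\delta_0(e_i)=0.\tag{1.1}$$
The invariant form identifies $\delta_0$ with a nonzero multiple of the transpose of the bracket of $\mathfrak n_-$. Hence the graded dual of $(\mathfrak n,\delta_0)$ is a Lie algebra isomorphic to $\mathfrak n$.

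The graded dual of $\mathfrak g$ is the Lie algebra $\mathfrak h=\mathfrak t^*\ltimes(\mathfrak n\oplus\mathfrak n)$. Here $\xi\in\mathfrak t^*$ acts in degree $\nu$ of either copy of $\mathfrak n$ by $\xi(t_\nu)$. The cobracket of $\mathfrak h$ takes values in a completed tensor square.

Let $N$ be the prounipotent group whose function algebra is the graded dual of $U(\mathfrak n)$. The proalgebraic group corresponding to $\mathfrak h$ is $H=\operatorname{Hom}(M,\mathbb C^\times)\ltimes(N\times N)$. We put $F^\infty[G]=U(\mathfrak g)^*$.

**1.3 The datum attached to a root of 1.** Let $\varepsilon$ be a root of 1, of order $m$, and put $\varepsilon_i=\varepsilon^{d_i}$. Let $\ell$ and $\ell_i$ be the orders of $\varepsilon^2$ and $\varepsilon_i^2$. As in [Lu, 2.2.4], put
$$\alpha_i^\sharp=\ell_i\alpha_i,\qquad t_i^\sharp=\ell_it_i,\qquad d_i^\sharp=\ell_i^2d_i,\qquad a_{ij}^\sharp=\ell_ja_{ij}/\ell_i\in\mathbb Z .$$
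Starting from a standard datum, we complete these to a datum by keeping $Y,X$ and taking
$$M^\sharp=\ell Y,\qquad\Lambda^\sharp=\{\lambda\in X:\langle h_i,\lambda\rangle\in\ell_i\mathbb Z\text{ for all }i\}.$$
Objects attached to the new datum carry the sign $\sharp$. All the $\ell_i^\sharp$ equal 1.

Since $\ell$ divides $\ell_id_i$, the bicharacter
$$\chi(\nu,\nu')=\varepsilon^{\nu\cdot\nu'}\qquad(\nu\in Q^\sharp,\ \nu'\in Q)$$
takes values $\pm1$, and $\chi(\alpha_i^\sharp,\alpha_i^\sharp)=1$. If $m$ is odd, then $\chi=1$.

## § 2. Nilpotent and toral integer forms

**2.1 The algebra $\mathbf f$.** Put $R=\mathbb C[q,q^{-1}]$, $\mathbb K=\mathbb C(q)$, $q_i=q^{d_i}$ and $\hbar=q/\varepsilon-1$. For an $R$-module $B$ put $B_\varepsilon=B/\hbar B$.

Let $\mathbf f$ be Lusztig's $Q_+$-graded $\mathbb K$-algebra with generators $\theta_i$ [Lu, Ch. 1]. Its coproduct $r(x)=\sum x'\otimes x''$ makes the $\theta_i$ primitive. It is multiplicative for the product
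$$(x_1\otimes x_2)(y_1\otimes y_2)=q^{|x_2|\cdot|y_1|}x_1y_1\otimes x_2y_2 .$$
We normalize the nondegenerate symmetric form on $\mathbf f$ by
$$(xy,z)=(x\otimes y,r(z)),\qquad(\bar\theta_i,\theta_j)=\delta_{ij},\qquad\text{where }\bar\theta_i:=(q_i^{-1}-q_i)\theta_i .$$
With the usual divided powers $\theta_i^{(n)}$, we have
$$\bar\theta_i^{\,n}=\prod_{s=1}^n(q_i^{-s}-q_i^s)\,\theta_i^{(n)},\qquad(\bar\theta_i^{\,n},\theta_i^{(n)})=q_i^{n(n-1)/2}.\tag{2.1}$$

Put $D_i(x)=\bar\theta_ix-q^{\alpha_i\cdot|x|}x\bar\theta_i$. The $q$-binomial theorem gives
$$D_i^n(x)=\sum_{k=0}^n(-1)^kq_i^{k(n-1)}q^{k\alpha_i\cdot|x|}{n\brack k}_i\bar\theta_i^{\,n-k}x\,\bar\theta_i^{\,k}.\tag{2.2}$$
The higher Serre relations [Lu, 7.1.5] say that
$$D_i^n(\theta_j^{\,p})=0\qquad\text{for }i\ne j,\ n>-pa_{ij}.\tag{2.3}$$
Finally, by [Lu, 34.1.2], at $q=\varepsilon$ and for $n\in\mathbb Z$,
$${\ell_in\brack k}_i=0\ \text{ if }\ell_i\nmid k,\qquad{\ell_in\brack\ell_ik}_i={n\brack k}_i^\sharp=\pm\binom nk.\tag{2.4}$$

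**2.2 Four lattices.** A *lattice* is a graded $R$-submodule $B\subset\mathbf f$, with $B_0=R$, such that each $B_\nu$ is finitely generated and spans $\mathbf f_\nu$. Its dual for the form is written $B^\vee$. As $R$ is principal, $B^{\vee\vee}=B$. A *bialgebra lattice* is a lattice closed under product and coproduct. Its dual is again a bialgebra lattice.

The subalgebra $\mathfrak f$ generated by the $\theta_i^{(n)}$ is a bialgebra lattice. Define
$$\mathfrak S=\text{the }R\text{-subalgebra generated by }\mathfrak f\text{ and }\mathfrak f^\vee,\qquad\mathcal P=\mathfrak S^\vee .$$
Each $\mathfrak S_\nu$ is a finite sum of products of finitely generated modules. Since $r$ is multiplicative, $\mathfrak S$ is a bialgebra lattice, and so is $\mathcal P$. By construction
$$\mathcal P\subseteq\mathfrak f\cap\mathfrak f^\vee,\qquad(\mathcal P,\mathcal P)\subseteq R.\tag{2.5}$$
By (2.1), $\mathfrak S_{n\alpha_i}=R\theta_i^{(n)}$ and $\mathcal P_{n\alpha_i}=\mathfrak f^\vee_{n\alpha_i}=R\bar\theta_i^{\,n}$.

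**2.3 Toral parts.** Write $L_\lambda$ and $K_\mu$ for the standard bases of the group algebras $\mathbb K[X]$ and $\mathbb K[Y]$. We view them as functions, by $L_\lambda(\mu)=K_\mu(\lambda)=q^{\langle\mu,\lambda\rangle}$. Put
$$\mathfrak T=\{\phi\in\mathbb K[X]:\phi(M)\subseteq R\},\qquad\mathfrak U^0=\{k\in\mathbb K[Y]:k(\Lambda)\subseteq R\}.$$
Algebras of this kind appear in [DL, §3].

**Lemma 2.4.** *(a) $\mathfrak T$ is $R$-free, and $\mathfrak T\otimes\mathfrak T$ is the set of elements of $\mathbb K[X]^{\otimes2}$ that are $R$-valued on $M\times M$.*

*(b) Evaluation identifies $\mathfrak T_\varepsilon$ with the algebra of functions $M\to\mathbb C$ that are polynomial on each coset of $M\cap mY$.*

*The symmetric statements hold for $\mathfrak U^0$.*

*Proof.* (a) Let $V$ be the span of finitely many $L_\lambda$. Distinct characters of $M$ are linearly independent, so the evaluations at points of $M$ generate a lattice in $V^*$. Its dual is $\mathfrak T\cap V$. Duality of lattices commutes with tensor products, which gives the second claim. Also, $\mathfrak T\cap V$ is a direct summand of $\mathfrak T\cap V'$ whenever $V\subseteq V'$, which gives freeness.

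(b) If all values of $\phi\in\mathfrak T$ vanish at $\varepsilon$, then $\phi/\hbar\in\mathfrak T$. So evaluation is injective. Expanding in powers of $\hbar$ shows that the image lies in the span of the functions $\varepsilon^{\langle\mu,\lambda\rangle}p(\mu)$, with $p$ a polynomial. This span is the stated algebra. Conversely, it is generated by the specializations of $L_\lambda$ and of $(L_{m\lambda}-1)/(q^m-1)\in\mathfrak T$. $\square$

## § 3. The quantum group $U_q(\mathfrak g)$

**3.1 The quantum double relation.** Let $U=U_q(\mathfrak g)$ be the quantum group with toral part $U^0=\mathbb K[Y]$. It is a Hopf subalgebra of Lusztig's algebra for the root datum with weight lattice $\Lambda$. Write $x\mapsto x^\pm$ for the two embeddings of $\mathbf f$, so that $E_i=\theta_i^+$ and $F_i=\theta_i^-$. For $\nu\in Q$ write $K_\nu=K_{t_\nu}$, and put $K_i=K_{\alpha_i}$.

Multiplication gives $U\cong\mathbf f^-\otimes U^0\otimes\mathbf f^+$, and [Lu, 3.1.5]
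$$\Delta(x^+)=\sum x'^+K_{|x''|}\otimes x''^+,\qquad\Delta(y^-)=\sum y''^-\otimes y'^-K_{-|y''|}.\tag{3.1}$$
In this notation, the defining relation of the quantum double ([Ta], [Ga2, §3.1]) reads
$$\sum(u'',y')\,u'^+K_{|u''|}\,y''^-=\sum(u',y'')\,y'^-K_{-|y''|}\,u''^+\qquad(u,y\in\mathbf f).\tag{3.2}$$

**Lemma 3.2.** *Let $B_1,B_2$ be bialgebra lattices, and let $M'\subseteq Y$ be a subgroup containing the $t_i$. Then $B_1^-R[M']B_2^+$ is a subalgebra of $U$ if and only if $(B_1,B_2)\subseteq R$. In that case it is a Hopf subalgebra, equal to $B_2^+R[M']B_1^-$.*

*Proof.* The left side of (3.2) is $u^+y^-$ plus terms in which $u$ is replaced by elements of smaller height. The right side is $y^-u^+$ plus such terms. If $(B_1,B_2)\subseteq R$, induction on the height lets us reorder products in either direction over $R$. Stability under $\Delta$ follows from (3.1). Stability under the antipode follows from (3.1) and the antipode axiom, again by induction.

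Conversely, let $|u|=|y|=\nu$. The same induction shows that the $U^0$-component of $u^+y^-$ is $(u,y)K_{-\nu}$ plus a combination of the $K_{\nu'}$ with $\nu'>-\nu$. So closure under products forces $(u,y)\in R$. $\square$

**3.3 Integer forms.** Define the *restricted* and *unrestricted* forms
$$\mathfrak U(\mathfrak g)=\mathfrak f^-\,\mathfrak U^0\,\mathfrak f^+,\qquad\mathcal U(\mathfrak g)=\mathcal P^-R[M]\,\mathcal P^+.$$
Both are $R$-free. The second is a Hopf subalgebra of $U$, by (2.5) and Lemma 3.2.

The first is Lusztig's form with a saturated toral part. The following relations hold in it [Lu, 3.1.9]:
$$\begin{gathered}kx^+=x^+k(\,\cdot+|x|),\qquad ky^-=y^-k(\,\cdot-|y|),\qquad E_i^{(a)}F_j^{(b)}=F_j^{(b)}E_i^{(a)}\quad(i\neq j),\\ E_i^{(a)}F_i^{(b)}=\sum_sF_i^{(b-s)}{K_i;\,2s-a-b\brack s}E_i^{(a-s)}.\end{gathered}\tag{3.3}$$
Here ${K_i;c\brack s}\in\mathfrak U^0$ is the function $\lambda\mapsto{\langle h_i,\lambda\rangle+c\brack s}_i$. These relations put any product in triangular order. So $\mathfrak U(\mathfrak g)$ is the algebra generated by its three factors subject to (3.3), and the same holds after specialization. It is a Hopf subalgebra of $U$, by (3.1) and Lemma 2.4(a).

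**Remark 3.4.** At a point $\varepsilon$ where $\mathfrak f^\vee\subseteq\mathfrak f$ locally, we have $\mathfrak S=\mathfrak f$ and $\mathcal P=\mathfrak f^\vee$ locally. This is the situation of [Ga2, §2.7], and there our nilpotent lattices are those of [BK] and [Ga2].

In general $\mathcal P$ cannot be replaced by $\mathfrak f^\vee$. Let $i\ne j$ and $c=\alpha_i\cdot\alpha_j\neq0$. The Gram matrix of $\theta_i\theta_j,\theta_j\theta_i$ is
$$(q_i^{-1}-q_i)^{-1}(q_j^{-1}-q_j)^{-1}\begin{pmatrix}1&q^c\\q^c&1\end{pmatrix}.$$
Its inverse has a pole at $\varepsilon$ if $\varepsilon^{2c}=1$ and $\ell_i,\ell_j>1$. By Lemma 3.2, the form built from $\mathfrak f^\vee$ is then not an algebra (compare [BG]).

## § 4. The quantum group $U_q(\mathfrak h)$

**4.1 The dual algebra.** Put $U_q(\mathfrak h)=U^*$, a formal Hopf algebra. For $a,b\in\mathbf f$ and $\phi\in(U^0)^*$, define a functional by
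$$[b,\phi,a](y^-kx^+)=(b,y)\,\phi(k)\,(a,x).$$
Write $\phi^\nu=\phi(K_\nu\,\cdot\,)$, and $\Delta k=\sum k_1\otimes k_2$. By (3.1),
$$\Delta(y^-kx^+)=\sum q^{-|x'|\cdot|x''|}\,y''^-k_1K_{|x''|}x'^+\otimes y'^-K_{-|y''|}k_2x''^+ .$$
Therefore
$$[b_1,\phi_1,a_1]\,[b_2,\phi_2,a_2]=q^{-|a_1|\cdot|a_2|}\,[\,b_2b_1,\ \phi_1^{|a_2|}\phi_2^{-|b_1|},\ a_1a_2\,].\tag{4.1}$$

Put $\mathsf E(a)=q^{-|a|\cdot|a|/2}[1,1,a]$ and $\mathsf F(b)=[b,1,1]$, and identify $\phi$ with $[1,\phi,1]$. Then $\mathsf E$ is a homomorphism, $\mathsf F$ is an antihomomorphism, and
$$\mathsf E(a)\mathsf F(b)=\mathsf F(b)\mathsf E(a),\qquad\phi\,\mathsf E(a)=\mathsf E(a)\,\phi^{|a|},\qquad\phi\,\mathsf F(b)=\mathsf F(b)\,\phi^{|b|}.\tag{4.2}$$
The product $\mathsf E(a)\phi\,\mathsf F(b)$ equals $[b,\phi,a]$ up to a power of $q$. We regard $\mathbb K[X]$ as a subalgebra of $(U^0)^*$. For $\phi=L_\lambda$, relations (4.2) are the commutation relations of [Ga2, (5.1)]. The same computation applies to the duals of the specializations of $\mathfrak U(\mathfrak g)$ and $\mathcal U(\mathfrak g)$.

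**4.2 Integer forms.** The *unrestricted* form is
$$\mathcal U(\mathfrak h)=\operatorname{Hom}_R(\mathfrak U(\mathfrak g),R).$$
Since $\mathfrak U(\mathfrak g)$ is free, this is a formal Hopf algebra, and $\mathcal U_\varepsilon(\mathfrak h)=\mathfrak U_\varepsilon(\mathfrak g)^*$. The *restricted* form and its completion are
$$\mathfrak U(\mathfrak h)=\bigoplus_{\beta,\gamma\in Q_+}\mathsf E(\mathfrak S_\gamma)\,\mathfrak T\,\mathsf F(\mathfrak S_\beta),\qquad\widehat{\mathfrak U}(\mathfrak h)=\prod_{\beta,\gamma\in Q_+}\mathsf E(\mathfrak S_\gamma)\,\mathfrak T\,\mathsf F(\mathfrak S_\beta).$$
They are algebras by (4.2). We complete tensor products in the same way, by taking the product over all degrees.

In [Ga2] an intermediate space of series, defined by a growth condition, is used. We keep the finite sums and the full completion, and prove our statements for both.

**Proposition 4.3.** *$\widehat{\mathfrak U}(\mathfrak h)$ is a topological Hopf algebra over $R$. Evaluation embeds $\widehat{\mathfrak U}_\varepsilon(\mathfrak h)$ in the formal Hopf algebra $\mathcal U_\varepsilon(\mathfrak g)^*$.*

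*Proof.* Call $f\in U^*$ *toral-finite* if $\mu\mapsto f(y^-K_\mu x^+)$ belongs to $\mathbb K[X]$ for all $x,y$. Define the same notion on $U\otimes U$. Since $\mathfrak S=\mathcal P^\vee$, the algebra $\widehat{\mathfrak U}(\mathfrak h)$ consists of the toral-finite functionals that are $R$-valued on $\mathcal U(\mathfrak g)$. By Lemma 2.4(a), its completed tensor square has the same description on $U\otimes U$.

Reordering $y_1^-K_{\mu_1}x_1^+\,y_2^-K_{\mu_2}x_2^+$ gives a finite sum of terms
$$q^{\langle\mu_1,\lambda_1\rangle+\langle\mu_2,\lambda_2\rangle}\,y^-K_{\mu_0+\mu_1+\mu_2}x^+,$$
in which $\lambda_1,\lambda_2,\mu_0,x,y$ do not depend on $\mu_1,\mu_2$. So $\Delta f$ is toral-finite when $f$ is. The same argument applies to the antipode. Both operations are continuous, because reordering does not increase total heights. They preserve integrality because $\mathcal U(\mathfrak g)$ is a Hopf algebra over $R$. The last claim follows from Lemma 2.4(b). $\square$

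## § 5. The Frobenius morphism of the nilpotent part

In this section $\varepsilon$ is any root of 1. Only the Cartan matrix and the $d_i$ play a role.

**5.1 Signs.** Write $\chi(x,u)$ for $\chi(|x|,|u|)$. For $|x|\in Q^\sharp$ put
$$[x,u]=xu-\chi(x,u)\,ux .$$
We say that $x$ is *$\chi$-central* in an algebra if $[x,\cdot]$ vanishes on it.

We remove signs by Scheunert's twist [Sc]. Order $I$, and let $\sigma$ be the bicharacter of $Q^\sharp$ with $\sigma(\alpha_i^\sharp,\alpha_j^\sharp)=\chi(\alpha_i^\sharp,\alpha_j^\sharp)$ for $i<j$, and $\sigma(\alpha_i^\sharp,\alpha_j^\sharp)=1$ otherwise. Then $\sigma(\nu,\nu')\sigma(\nu',\nu)=\chi(\nu,\nu')$.

For a $Q^\sharp$-graded algebra and coalgebra $A$, let $A^\sigma$ have product $\sigma(|x|,|y|)xy$ and coproduct $\sum\sigma(|x'|,|x''|)x'\otimes x''$. This operation is an involution and commutes with graded duality. It exchanges ordinary bialgebras with bialgebras whose tensor square is twisted by $\chi$. Put $\mathcal N=U(\mathfrak n^\sharp)^\sigma$.

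**Lemma 5.2.** *Let $B$ be $\mathcal P$ or $\mathfrak f^\vee$. The class $z_i$ of $\bar\theta_i^{\,\ell_i}$ in $B_\varepsilon$ is nonzero, primitive and $\chi$-central.*

*Proof.* It is nonzero by §2.2, and primitive by (2.4). Put $\partial=[z_i,\cdot]$. Using $\chi^2=1$, we get
$$r(\partial x)=\sum\big(\partial x'\otimes x''+\chi(z_i,x')\,x'\otimes\partial x''\big).$$
So the orthogonal of $\partial(B_\varepsilon)$ in $(B^\vee)_\varepsilon$ is a subalgebra. It suffices to show that it contains a set of generators.

It contains $\theta_j^{(n)}$. For degree reasons, only $j=i$ and $x=\bar\theta_i^{\,p}$ need be considered, and $\partial\bar\theta_i^{\,p}=0$ because $\varepsilon_i^{2\ell_ip}=1$. This settles the case $B=\mathfrak f^\vee$.

If $B=\mathcal P$, we must also consider $\mathfrak f^\vee$. By (2.1), $\bar\theta_i^{\,\ell_i}\in\hbar\mathfrak f$, and $\mathcal P\subseteq\mathfrak f$. Hence $[\bar\theta_i^{\,\ell_i},\mathcal P]\subseteq\hbar\mathfrak f$, which pairs with $\mathfrak f^\vee$ into $\hbar R$. $\square$

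**5.3 The Poisson algebra $Z$.** Let $C$ be the span of the homogeneous $x\in\mathcal P_\varepsilon$ with $|x|\in Q^\sharp$ that satisfy two conditions:

- $x$ is $\chi$-central in $\mathcal P_\varepsilon$, and its image is $\chi$-central in $\mathfrak f^\vee_\varepsilon$;
- if $|x|\ne0$, the image of $x$ in $\mathfrak f_\varepsilon$ is zero.

This is a subalgebra containing the $z_i$. For homogeneous $x,y\in C$, with homogeneous lifts $\tilde x,\tilde y\in\mathcal P$, put
$$\{x,y\}=\hbar^{-1}[\tilde x,\tilde y]\bmod\hbar .$$
This does not depend on the lifts.

The bracket preserves $C$. Indeed, the identity
$$[[\tilde x,\tilde y],u]=[\tilde x,[\tilde y,u]]-\chi(x,y)[\tilde y,[\tilde x,u]]$$
gives $[[\tilde x,\tilde y],B]\subseteq\hbar^2B$ for $B=\mathcal P$ and $B=\mathfrak f^\vee$. Moreover, $\tilde x,\tilde y\in\hbar\mathfrak f$ gives $[\tilde x,\tilde y]\in\hbar^2\mathfrak f$.

Let $Z$ be the smallest subalgebra of $C$ that contains the $z_i$ and is closed under the bracket. Let $\mathfrak m$ be its part of positive degree. By the second condition,
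$$(\mathfrak m,\mathfrak f^\vee_\varepsilon)=0,\qquad\text{and hence}\qquad(\mathfrak m,\mathcal P_\varepsilon)=0.\tag{5.1}$$

**Lemma 5.4.** *$Z$ is a sub-bialgebra of $\mathcal P_\varepsilon$. For homogeneous $x,y\in Z$,*
$$\begin{aligned}r\{x,y\}=\sum\chi(x'',y')\Big(&\{x',y'\}\otimes x''y''+x'y'\otimes\{x'',y''\}\\&+\big(|x''|\cdot|y'|-|x'|\cdot|y''|\big)\,x'y'\otimes x''y''\Big).\end{aligned}\tag{5.2}$$

*Proof.* Suppose that $r(x)$ and $r(y)$ lie in $Z\otimes Z$. Write $r(\tilde x)\equiv\sum\tilde x'\otimes\tilde x''$ modulo $\hbar$, and likewise for $y$.

Since $\chi^2=1$, the elements of $Z\otimes Z$ are $\chi$-central in $\mathcal P_\varepsilon\otimes\mathcal P_\varepsilon$, for the total degree. So the error terms do not contribute to $[r(\tilde x),r(\tilde y)]$ modulo $\hbar^2$. Thus, modulo $\hbar^2$,
$$r[\tilde x,\tilde y]\equiv\sum\Big(q^{|x''|\cdot|y'|}\,\tilde x'\tilde y'\otimes\tilde x''\tilde y''-\chi(x,y)\,q^{|x'|\cdot|y''|}\,\tilde y'\tilde x'\otimes\tilde y''\tilde x''\Big).$$
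Now substitute
$$q^n\equiv\varepsilon^n(1+n\hbar),\qquad\tilde y'\tilde x'\equiv\chi(x',y')\big(\tilde x'\tilde y'-\hbar\{x',y'\}\big),$$
and the analogous formula for $\tilde y''\tilde x''$. This gives (5.2).

Hence the subalgebra $\{x\in Z:r(x)\in Z\otimes Z\}$ is closed under the bracket. It contains the $z_i$, so it equals $Z$. $\square$

Let $Z^\vee$ be the graded dual of $Z$. Transposing the inclusion $Z\subseteq\mathcal P_\varepsilon$ gives a surjective bialgebra map $\pi:\mathfrak S_\varepsilon\to Z^\vee$.

**Proposition 5.5.** *(a) There is an isomorphism of graded bialgebras $Z^\vee\cong\mathcal N$ that sends $\pi(\theta_i^{(\ell_i)})$ to $e_i$.*

*(b) The composite $\mathfrak f_\varepsilon\to\mathfrak S_\varepsilon\to Z^\vee$ is onto. Its kernel is the ideal $J$ generated by the $\theta_i$ with $\ell_i>1$.*

*Proof.* (a) Twist the product, the coproduct and the bracket of $Z$ by $\sigma$. The twisted bracket comes from the ordinary commutator of the associative algebra $(\bigoplus_{\nu\in Q^\sharp}\mathcal P_\nu)^\sigma$. So $Z^\sigma$ is an ordinary connected graded commutative Hopf algebra with a Poisson bracket, and (5.2) holds in it with $\chi$ replaced by 1.

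The space $\mathfrak a=\mathfrak m/\mathfrak m^2$ is a Lie algebra. By the Leibniz rule it is generated by the $z_i$. They are nonzero in $\mathfrak a$, because their degrees are minimal.

*The $z_i$ satisfy the Serre relations of $\mathfrak n^\sharp$.* Take $n=\ell_i$ in (2.2). The coefficients with $0<k<n$ are divisible by $\hbar$. The coefficient with $k=n$ is congruent to $-\chi(z_i,x)$, because $\varepsilon_i^{n(n-1)}=(-1)^{n-1}$. Therefore
$$D_i^{\ell_i}(x)=[\bar\theta_i^{\,\ell_i},x]+\hbar\sum_kc_k\,\bar\theta_i^{\,\ell_i-k}x\,\bar\theta_i^{\,k},\qquad c_k\in R .$$
By Lemma 5.2, the operator $\hbar^{-1}D_i^{\ell_i}$ preserves $\mathcal P$. A homogeneous $x\in Z$ commutes with $\bar\theta_i$ up to sign. So the induced operator on $\mathcal P_\varepsilon$ sends $x$ to $\{z_i,x\}+c\,z_ix$, with $c\in\mathbb C$. It therefore preserves $\mathfrak m$ and $\mathfrak m^2$, and acts on each graded piece of $\mathfrak a$ as $\pm\operatorname{ad}z_i$.

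Since $\ell_i(1-a_{ij}^\sharp)>-\ell_ja_{ij}$, relation (2.3) gives $(\operatorname{ad}z_i)^{1-a_{ij}^\sharp}z_j=0$. By the Gabber–Kac theorem there is a surjection of Lie algebras $p:\mathfrak n^\sharp\to\mathfrak a$ with $p(e_i)=z_i$.

*The map $p$ is bijective.* Let $\bar r(x)$ be the image of $r(x)-x\otimes1-1\otimes x$ in $\mathfrak a\otimes\mathfrak a$. Then $\delta_{\mathfrak a}=\bar r-\bar r^{\,\mathrm{op}}$ is a cobracket on $\mathfrak a$. Reducing (5.2) gives
$$\bar r\{x,y\}=\operatorname{ad}_x\bar r(y)-\operatorname{ad}_y\bar r(x)-(|x|\cdot|y|)\,x\wedge y .$$
So $\delta_{\mathfrak a}$ satisfies the recursion (1.1), and $p$ respects the cobrackets.

The transpose of $p$ is thus an injective Lie homomorphism from the graded dual $\mathfrak a^\vee$ to the graded dual of $(\mathfrak n^\sharp,\delta_0)$. By §1.2 the latter is isomorphic to $\mathfrak n^\sharp$, so it is generated by its simple root spaces. These lie in the image. Hence $p$ is bijective and $\mathfrak a^\vee\cong\mathfrak n^\sharp$.

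By the Milnor–Moore theorem [MM], the connected cocommutative Hopf algebra $(Z^\sigma)^\vee$ is the enveloping algebra of its primitive part, which is $\mathfrak a^\vee$. By (2.1), $\pi(\theta_i^{(\ell_i)})\neq0$. Rescaling the Chevalley generators gives (a).

(b) Surjectivity follows from (a). For degree reasons $J$ lies in the kernel.

If $\ell_i\nmid n$, then $[n]_i\ne0$ at $\varepsilon$, so $\theta_i^{(n)}\in J$. By (2.4), $\theta_i^{(k\ell_i)}$ is a nonzero multiple of $\vartheta_i^k$, where $\vartheta_i=\theta_i^{(\ell_i)}$. So the $\vartheta_i$ generate $\mathfrak f_\varepsilon/J$.

Write (2.3) in divided powers, with $p=\ell_j$ and $n=\ell_i(1-a_{ij}^\sharp)$. Modulo $J$ it becomes a linear relation, with nonzero coefficients, among the monomials $\vartheta_i^{1-a_{ij}^\sharp-k}\vartheta_j\vartheta_i^k$. Its image holds in $\mathcal N$. In this degree the only relation of $\mathcal N$ is the twisted Serre relation, up to a scalar. So the $\vartheta_i$ satisfy the defining relations of $\mathcal N$, and $e_i\mapsto\vartheta_i$ defines an inverse to $\mathfrak f_\varepsilon/J\to\mathcal N$. $\square$

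If all $\ell_i=1$, then $J=0$. Comparing dimensions in each degree, we get
$$\mathfrak f_\varepsilon=\mathfrak S_\varepsilon=\mathcal N,\qquad\mathcal P_\varepsilon=\mathfrak f^\vee_\varepsilon=Z\qquad\text{when all }\ell_i=1.\tag{5.3}$$

**Theorem 5.6.** *There is a surjective morphism of graded bialgebras*
$$\mathrm{Fr}:\mathfrak S_\varepsilon\longrightarrow\mathfrak S^\sharp_\varepsilon=\mathfrak f_\varepsilon^\sharp,\qquad\mathrm{Fr}(\theta_i^{(n)})=\begin{cases}\theta_i^{\sharp\,(n/\ell_i)}&\text{if }\ell_i\mid n,\\0&\text{otherwise.}\end{cases}$$
*Its transpose $\mathrm{Fr}^t$ is an isomorphism from $\mathcal P_\varepsilon^\sharp$ onto $Z$. The map $Z\to\mathfrak f^\vee_\varepsilon$ is injective. Both $\mathcal P_\varepsilon$ and $\mathfrak f_\varepsilon^\vee$ are free $Z$-modules with homogeneous bases.*

*Proof.* The original datum and the $\sharp$-datum have the same $\mathcal N$. Compose $\pi$ with the identification (5.3) for the $\sharp$-datum. The formula for $\mathrm{Fr}(\theta_i^{(n)})$ follows from the grading and from (2.4). The map $Z\to\mathfrak f^\vee_\varepsilon$ is injective by Proposition 5.5(b).

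Freeness is the usual argument of [MM]. Let $B$ be $\mathcal P_\varepsilon$ or $\mathfrak f_\varepsilon^\vee$. Choose homogeneous elements $a_s$ lifting a basis $\bar a_s$ of $B/\mathfrak mB$. They generate $B$ over $Z$, by induction on the height.

The map $B\to B\otimes(B/\mathfrak mB)$ induced by $r$ is $Z$-linear. It sends $a_s$ to $1\otimes\bar a_s$ plus terms whose second factor has smaller height. So in any relation $\sum c_sa_s=0$ with $c_s\in Z$, the coefficients of the $a_s$ of greatest height vanish. Hence the $a_s$ are independent. $\square$

**Corollary 5.7.** *Let $\mathbf f_{\mathbb Z}$ be the $\mathbb Z[q,q^{-1}]$-algebra generated by the $\theta_i^{(n)}$. For every Cartan datum and every root $\varepsilon$ of 1, the formula of Theorem 5.6 defines an algebra homomorphism*
$$\mathbb Z[\varepsilon]\otimes\mathbf f_{\mathbb Z}\longrightarrow\mathbb Z[\varepsilon]\otimes\mathbf f_{\mathbb Z}^\sharp .$$
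*Thus [Lu, Theorem 35.1.7] holds without the hypotheses [Lu, 35.1.2].*

*Proof.* The module $\mathbf f_{\mathbb Z}$ is free on the canonical basis [Lu, 14.4]. So the two sides are the $\mathbb Z[\varepsilon]$-subalgebras of $\mathfrak f_\varepsilon$ and $\mathfrak f^\sharp_\varepsilon$ generated by the divided powers. The map $\mathrm{Fr}$ sends the first into the second. $\square$

## § 6. Specialization at roots of 1

**6.1 The classical limits.** When a specialization is commutative, it has the Poisson bracket $\hbar^{-1}(xy-yx)$. When it is cocommutative, it has the cobracket $\hbar^{-1}(\Delta-\Delta^{\mathrm{op}})$. All hypotheses of the next theorem hold for $\varepsilon=1$. We allow other values in order to apply it to the $\sharp$-datum.

**Theorem 6.2.** *Take any datum, and suppose that $\varepsilon_i=1$ for all $i$.*

*(a) If $M\subseteq mY$, then $\mathcal U_\varepsilon(\mathfrak g)\cong F[H]$, with a Poisson Hopf structure whose cotangent Lie bialgebra is $\mathfrak g$. Moreover $\mathfrak U_\varepsilon(\mathfrak h)\cong U(\mathfrak h)$ as co-Poisson Hopf algebras, and $\widehat{\mathfrak U}_\varepsilon(\mathfrak h)$ is the completion of $U(\mathfrak h)$.*

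*(b) If $\Lambda\subseteq mX$, then $\mathfrak U_\varepsilon(\mathfrak g)\cong U(\mathfrak g)$ as co-Poisson Hopf algebras, and $\mathcal U_\varepsilon(\mathfrak h)\cong F^\infty[G]$ as formal Poisson Hopf algebras.*

*Proof.* Here $\chi=\sigma=1$. By (5.3), $\mathfrak f_\varepsilon=\mathfrak S_\varepsilon=U(\mathfrak n)$ and $\mathcal P_\varepsilon=Z=F[N]$.

(a) By (3.2) and (5.1), $\mathcal P_\varepsilon^+$ commutes with $\mathcal P_\varepsilon^-$. The $K_\mu$ with $\mu\in M$ are central. So
$$\mathcal U_\varepsilon(\mathfrak g)=F[N]\otimes\mathbb C[M]\otimes F[N]$$
as algebras. Its points are the functionals $\mathsf E(a)\phi\,\mathsf F(b)$, with $a,b\in N$ and $\phi$ a character of $M$. By (4.2) they multiply as in $H$, after replacing $b$ by $b^{-1}$.

The cotangent space at the identity is $\mathfrak a\oplus\mathfrak t\oplus\mathfrak a$, where $K_\mu-1$ has class $\mu$. We know that $\mathfrak a\cong\mathfrak n$ as Lie algebras. The relations of $U$ give
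$$\{K_\mu,\bar\theta_i^\pm\}=\pm\langle\mu,\alpha_i\rangle\,\bar\theta_i^\pm K_\mu,\qquad\{\bar\theta_i^+,\bar\theta_j^-\}=2d_i\delta_{ij}(K_i-K_i^{-1}).$$
So the classes of $\bar\theta_i^+/2d_i$ and $\bar\theta_i^-/2d_i$, together with $\mathfrak t$, satisfy the relations of $\mathfrak g$. The resulting map from $\mathfrak g$ is bijective on each of the three summands. By (3.1), the cobrackets of the generators are those of §1.2.

By Lemma 2.4(b), $\mathfrak T_\varepsilon=S(\mathfrak t^*)$. Thus $\mathfrak U_\varepsilon(\mathfrak h)=U(\mathfrak n)\otimes S(\mathfrak t^*)\otimes U(\mathfrak n)$, and (4.2) identifies this algebra with $U(\mathfrak h)$. Its generators $\mathsf E(\theta_i)$, $\mathsf F(\theta_i)$ and $\xi\in\mathfrak t^*$ are derivations of $F[H]$ at the identity, so they are primitive. The cobracket is the transpose of the Poisson bracket of $F[H]$. On $\mathfrak h$ it is therefore the transpose of the bracket of $\mathfrak g$.

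(b) By Lemma 2.4(b), $\mathfrak U^0_\varepsilon=S(\mathfrak t)$, and ${K_i;0\brack1}$ specializes to $h_i$. So (3.3) identifies $\mathfrak U_\varepsilon(\mathfrak g)$ with $U(\mathfrak g)$. The element $K_i$ specializes to 1, and $(K_i-1)/\hbar$ to $t_i$. Hence (3.1) gives the usual coproduct and the cobracket of §1.2. The last claim follows by duality. $\square$

**6.3 Quantum Frobenius morphisms.** From now on the datum is standard and $\varepsilon$ is an arbitrary root of 1. By Lemma 2.4(b), restriction of functions gives surjections
$$\mathfrak U^0_\varepsilon\to\mathfrak U_\varepsilon^{0\,\sharp},\qquad\mathfrak T_\varepsilon\to\mathfrak T_\varepsilon^\sharp .$$
We also write $\mathrm{Fr}$ for the composite $\mathfrak f_\varepsilon\to\mathfrak S_\varepsilon\to\mathfrak f^\sharp_\varepsilon$.

**Theorem 6.4.** *(a) There is an epimorphism of Hopf algebras*
$$\mathfrak{Fr}_{\mathfrak g}:\mathfrak U_\varepsilon(\mathfrak g)\to\mathfrak U_\varepsilon(\mathfrak g^\sharp),\qquad y^-kx^+\mapsto\mathrm{Fr}(y)^-\,k|_{\Lambda^\sharp}\,\mathrm{Fr}(x)^+ .$$

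*(b) There is a monomorphism of Hopf algebras*
$$\mathcal Fr_{\mathfrak g}:\mathcal U_\varepsilon(\mathfrak g^\sharp)\to\mathcal U_\varepsilon(\mathfrak g),\qquad y^-K_\mu x^+\mapsto\mathrm{Fr}^t(y)^-K_\mu\,\mathrm{Fr}^t(x)^+ .$$
*The algebra $\mathcal U_\varepsilon(\mathfrak g)$ is free over its image. If $m$ is odd and prime to all the $d_i$, the image is central.*

*Proof.* The two linear maps are respectively surjective and injective. They respect coproducts, by (3.1) and Theorem 5.6. It remains to check products.

(a) We check the relations (3.3). Only the last one is not immediate. A term on its right side is killed unless $\ell_i$ divides $a-s$ and $b-s$. In that case $\ell_i$ divides $\langle h_i,\lambda\rangle+2s-a-b$ for all $\lambda\in\Lambda^\sharp$. By (2.4), the toral factor then restricts to zero unless $\ell_i\mid s$.

So both sides are killed unless $\ell_i$ divides $a$ and $b$. If it does, (2.4) turns the relation into the corresponding one of $\mathfrak U_\varepsilon(\mathfrak g^\sharp)$.

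(b) Apply (3.2) with one of $u,y$ in $Z$ and the other in $\mathcal P_\varepsilon$. Since $Z$ is a subcoalgebra, (5.1) kills all terms except $u^+y^-$ on the left and $y^-u^+$ on the right. So $Z^\pm$ commutes with $\mathcal P_\varepsilon^\mp$. Likewise, the two nilpotent factors of $\mathcal U_\varepsilon(\mathfrak g^\sharp)$ commute. The relations with the $K_\mu$ depend only on degrees, so the map is multiplicative.

Let $a_s$ be a homogeneous basis of $\mathcal P_\varepsilon$ over $Z$. By the commutation rules just proved, the elements $a_s^-K_\mu a_{s'}^+$ form a basis over the image, where $\mu$ runs over representatives of $Y/\ell Y$.

Under the last hypothesis, $\varepsilon^\ell=1$, $Q^\sharp=\ell Q$ and $\chi=1$. Then $Z^\pm$ and the $K_\mu$ with $\mu\in\ell Y$ are central. $\square$

We come to the dual quantum group. The next theorem extends Theorems 6.7 and 6.9 of [Ga2].

**Theorem 6.5.** *(a) There is a continuous epimorphism of topological Hopf algebras*
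$$\mathfrak{Fr}_{\mathfrak h}:\widehat{\mathfrak U}_\varepsilon(\mathfrak h)\to\widehat{\mathfrak U}_\varepsilon(\mathfrak h^\sharp),\qquad\mathsf E(a)\,\phi\,\mathsf F(b)\mapsto\mathsf E(\mathrm{Fr}\,a)\,\phi|_{\ell Y}\,\mathsf F(\mathrm{Fr}\,b).$$
*It is adjoint to $\mathcal Fr_{\mathfrak g}$, and it maps $\mathfrak U_\varepsilon(\mathfrak h)$ onto $\mathfrak U_\varepsilon(\mathfrak h^\sharp)$. If $m$ is odd, the latter is $U(\mathfrak h^\sharp)$.*

*(b) The transpose of $\mathfrak{Fr}_{\mathfrak g}$ is a continuous monomorphism of formal Hopf algebras*
$$\mathcal Fr_{\mathfrak h}:\mathcal U_\varepsilon(\mathfrak h^\sharp)\to\mathcal U_\varepsilon(\mathfrak h).$$
*The algebra $\mathcal U_\varepsilon(\mathfrak h)$ has a pseudobasis (a topological basis) over the image $Z_0$. If $m$ is odd, $Z_0$ is central.*

*Proof.* (a) View $\widehat{\mathfrak U}_\varepsilon(\mathfrak h)$ inside $\mathcal U_\varepsilon(\mathfrak g)^*$, by Proposition 4.3. The transpose of $\mathcal Fr_{\mathfrak g}$ is a morphism of formal Hopf algebras. It sends $[b,\phi,a]$ to $[\mathrm{Fr}\,b,\phi|_{\ell Y},\mathrm{Fr}\,a]$. So it preserves bidegrees, and it maps each component onto the corresponding component for the $\sharp$-datum.

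If $m$ is odd, then $\varepsilon_i^\sharp=1$ and $M^\sharp=mY$. Theorem 6.2(a) then applies to the $\sharp$-datum.

(b) Put $B=\mathfrak f_\varepsilon^\vee$ and $\mathcal A=(\mathfrak U^0_\varepsilon)^*$. Then
$$\mathcal U_\varepsilon(\mathfrak h)=\prod_{\beta,\gamma}\mathsf E(B_\gamma)\,\mathcal A\,\mathsf F(B_\beta).$$
By Lemma 2.4(b), the commutative algebra $\mathcal A$ is the direct sum of the spaces $\mathcal A_\lambda$, for $\lambda\in X/mX$. Here $\mathcal A_\lambda$ consists of the functionals that depend only on the restriction of a function to $\lambda+mX$. We have $\mathcal A_\lambda=\mathcal A_0L_\lambda$. By (4.2), for $\phi\in\mathcal A_\lambda$,
$$\phi\,\mathsf E(a)=\varepsilon^{|a|\cdot\lambda}\,\mathsf E(a)\,\phi,\qquad\phi\,\mathsf F(b)=\varepsilon^{|b|\cdot\lambda}\,\mathsf F(b)\,\phi .\tag{6.1}$$
The image of $\mathcal Fr_{\mathfrak h}$ is
$$Z_0=\prod_{\beta,\gamma}\mathsf E(Z_\gamma)\,\mathcal A^\sharp\,\mathsf F(Z_\beta),\qquad\mathcal A^\sharp=\bigoplus_{\lambda\in\Lambda^\sharp/mX}\mathcal A_\lambda .\tag{6.2}$$
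(In the product, $Z_\gamma$ and $Z_\beta$ are graded pieces of $Z$.)

Let $a_s$ be a homogeneous basis of $B$ over $Z$. By (6.1) and the $\chi$-centrality of $Z$ in $B$, the elements $\mathsf E(a_s)L_\lambda\mathsf F(a_{s'})$ form a pseudobasis over $Z_0$, where $\lambda$ runs over representatives of $X/\Lambda^\sharp$.

The scalar $\varepsilon^{\nu\cdot\lambda}$ is $\pm1$ whenever $\nu\in Q^\sharp$ or $\lambda\in\Lambda^\sharp$. If $m$ is odd, these scalars equal 1 and $\chi=1$. Then $Z_0$ is central. $\square$

**Remark 6.6.** The proofs are unchanged if $\Lambda^\sharp$ is replaced by a smaller lattice containing $\ell X+Q^\sharp$. Suppose that $m$ is odd and prime to the $d_i$. Then $\mathfrak g^\sharp\cong\mathfrak g$, and we may use the lattice $\ell X$. By Theorem 6.2, the four morphisms become
$$\mathfrak U_\varepsilon(\mathfrak g)\twoheadrightarrow U(\mathfrak g),\quad F[H]\hookrightarrow\mathcal U_\varepsilon(\mathfrak g),\quad\mathfrak U_\varepsilon(\mathfrak h)\twoheadrightarrow U(\mathfrak h),\quad F^\infty[G]\hookrightarrow\mathcal U_\varepsilon(\mathfrak h).$$
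This is the picture of [Ga2], now for all symmetrizable $\mathfrak g$ and without the coprimality condition (3.8) imposed there.

## § 7. The centre of $\mathcal U_\varepsilon(\mathfrak h)$

In this section **no connected component of the Dynkin diagram is of finite type**, and **no $\ell_i$ equals 2**. We use the lattice $\Lambda^\sharp$ of §1.3, and we keep the notation $B=\mathfrak f^\vee_\varepsilon$.

**7.1 Real roots.** We need two facts.

*(i) For each positive real root $\beta$ there are $x_\beta\in\mathfrak f^\vee_\beta$ and $y_\beta\in\mathfrak f_\beta$ with $x_\beta^+y_\beta^--y_\beta^-x_\beta^+=K_{-\beta}-K_\beta$.*

Write $\beta=w\alpha_i$, and apply Lusztig's automorphism $T_w$ to the same relation for $\bar\theta_i^+$ and $\theta_i^-$. We have $T_w(\theta_i^-)\in\mathfrak f^-$ by [Lu, 41.1.3]. The element $T_w(\bar\theta_i^+)$ is a dual PBW root vector, up to a unit. It lies in $(\mathfrak f^\vee)^+$ because such vectors belong to the dual canonical basis [Ki, Proposition 4.26].

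*(ii) For each $i$ there are positive real roots of arbitrarily large height congruent to $\pm\alpha_i$ modulo $mQ$.*

The Weyl group orbit of $\alpha_i$ spans the same rational space as the simple roots of its component. The Weyl group of that component is infinite and acts faithfully on this space [Ka, §§3.12, 4.9]. So the orbit is infinite. The subgroup acting trivially on $Q/mQ$ has finite index, so the orbit of $\alpha_i$ under this subgroup is also infinite.

**Lemma 7.2.** *Let $\kappa$ be a character of $Q$ whose values are powers of $\varepsilon$. Let $0\neq a\in B_\gamma$ satisfy $au=\kappa(|u|)\,ua$ for all homogeneous $u\in B$. Then $a\in Z$ and $\kappa^2=1$.*

*Proof.* By Lemma 3.2, the space
$$\mathbb M=\mathfrak f^-R[t_Q](\mathfrak f^\vee)^+=(\mathfrak f^\vee)^+R[t_Q]\,\mathfrak f^-$$
is an algebra, where $t_Q=\bigoplus\mathbb Zt_i$. Choose a character $\omega$ of $Q$ with $\omega(\nu)^2=\kappa(\nu)\,\varepsilon^{\nu\cdot\gamma}$.

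Let $V=\mathfrak f_\varepsilon^-v$ be the Verma module of $\mathbb M_\varepsilon$ in which $K_\nu v=\omega(\nu)v$. Its graded dual is $B$, which thus becomes a right $\mathbb M_\varepsilon$-module. On $B_\nu$, the element $K_\beta$ acts by $\omega(\beta)\,\varepsilon^{-\beta\cdot\nu}$.

We claim that $a(u^+y^-v)=0$ for all $u\in B$ of positive degree and all $y\in\mathfrak f_\varepsilon$. We may assume $|y|=|u|+\gamma$, and we use induction on the height of $u$. Apply (3.2) to $v$ and evaluate $a$.

On the right, only the terms with $u''$ of degree 0 survive. They give $\omega(|u|)^{-1}(au,y)$. On the left, the terms with $0<|u'|<|u|$ vanish by induction. The remaining terms give
$$a(u^+y^-v)+\omega(|u|)\,\varepsilon^{-|u|\cdot\gamma}\,(ua,y).$$
The choice of $\omega$ and the hypothesis on $a$ prove the claim.

It follows that the graded submodule $\Gamma=a\,\mathbb M_\varepsilon$ equals $a\,\mathfrak f_\varepsilon^-$. So it lies in degrees at most $\gamma$. It contains $B_0$, because $a\ne0$.

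Let $\beta$ be a positive real root of height greater than that of $\gamma$. Then $x_\beta^+$ and $y_\beta^-$ act as zero on $\Gamma$, for degree reasons. By 7.1(i),
$$\omega(\beta)^2=\varepsilon^{2\beta\cdot\nu}\qquad\text{whenever }\Gamma_\nu\neq0 .$$
Both sides are characters in $\beta$, trivial on $mQ$. By 7.1(ii) the equality holds for $\beta=\alpha_i$ as well. Taking $\nu=0$ gives $\omega^2=1$. Hence
$$\varepsilon^{2\alpha_i\cdot\nu}=1\qquad\text{for all }i,\text{ whenever }\Gamma_\nu\ne0.\tag{7.1}$$
Taking $\nu=\gamma$ gives $\kappa^2=1$.

The operator $\theta_i^-$ lowers degrees by $\alpha_i$. If it is nonzero on $\Gamma$, then (7.1) gives $\varepsilon_i^4=1$, so $\ell_i=1$ by our hypothesis. Thus every $\theta_i^-$ with $\ell_i>1$ kills $\Gamma$, and $a$ is orthogonal to the ideal $J$. By Proposition 5.5(b), $a\in Z$. $\square$

**Theorem 7.3.** *Under the hypotheses of this section, the centre of $\mathcal U_\varepsilon(\mathfrak h)$ is contained in the Frobenius image $Z_0$. In particular, if $\mathfrak g$ has no component of finite type and $\varepsilon$ is any root of 1 of odd order, then*
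$$Z\big(\mathcal U_\varepsilon(\mathfrak h)\big)=\mathcal Fr_{\mathfrak h}\big(\mathcal U_\varepsilon(\mathfrak h^\sharp)\big).$$

*Proof.* Let $c$ be central. Multiplication on either side by $\mathsf E(u)$ or $\mathsf F(u)$, with $u$ homogeneous, shifts bidegrees by a fixed amount and preserves the index $\lambda$. So each component
$$c'\in\mathsf E(B_\gamma)\,\mathcal A_\lambda\,\mathsf F(B_\beta)$$
of $c$ commutes with $\mathsf E(B)$ and $\mathsf F(B)$. Suppose $c'\neq0$.

Write $c'=\sum\mathsf E(a_s)w_s$, with the $a_s$ nonzero and the $w_s\in\mathcal A_\lambda\mathsf F(B_\beta)$ linearly independent. By (6.1), commutation with $\mathsf E(u)$ means
$$a_su=\varepsilon^{-|u|\cdot\lambda}\,ua_s .$$
Lemma 7.2 gives $a_s\in Z$ and $\varepsilon^{2\alpha_i\cdot\lambda}=1$ for all $i$. The latter says that $\lambda\in\Lambda^\sharp$.

The same argument with $\mathsf F(u)$ shows that the factors from $B_\beta$ can be taken in $Z$. So $c'$ belongs to the algebra (6.2), and so does $c$.

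If $m$ is odd, no $\ell_i$ equals 2, and the reverse inclusion is Theorem 6.5(b). $\square$

**Remark 7.4.** The hypothesis on the type is necessary. For $\mathfrak{sl}_2$ and odd $m=\ell>1$, the element $\mathsf E(\bar\theta)\,\mathsf F(\bar\theta)^{\ell-1}$ is central by (6.1), but it does not lie in $Z_0$. We do not know whether the hypothesis $\ell_i\ne2$ is needed for the inclusion in Theorem 7.3.

## References

[AAY] N. Andruskiewitsch, I. Angiono, M. Yakimov, *Poisson orders on large quantum groups*, Adv. Math. **428** (2023), 109134.

[BG] A. Berenstein, J. Greenstein, *Double canonical bases*, Adv. Math. **316** (2017), 381–468.

[BK] J. Beck, V. G. Kac, *Finite dimensional representations of quantum affine algebras at roots of unity*, J. Amer. Math. Soc. **9** (1996), 391–423.

[DKP] C. De Concini, V. G. Kac, C. Procesi, *Quantum coadjoint action*, J. Amer. Math. Soc. **5** (1992), 151–189.

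[DL] C. De Concini, V. Lyubashenko, *Quantum function algebra at roots of 1*, Adv. Math. **108** (1994), 205–262.

[Dr] V. G. Drinfel'd, *Quantum groups*, Proc. ICM Berkeley 1986, vol. 1, 798–820.

[En] B. Enriquez, *PBW and duality theorems for quantum groups and quantum current algebras*, J. Lie Theory **13** (2003), 21–64.

[Ga1] F. Gavarini, *Quantization of Poisson groups*, Pacific J. Math. **186** (1998), 217–266.

[Ga2] F. Gavarini, *Dual affine quantum groups*, Math. Z. **234** (2000), 9–52.

[JJ] Z. Jiang, N. Jing, *Integral forms of twisted quantum affine algebras and quantum Frobenius*, arXiv:2610.36605.

[Ka] V. G. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

[Ki] Y. Kimura, *Quantum unipotent subgroup and dual canonical basis*, Kyoto J. Math. **52** (2012), 277–331.

[Le] S. Lentner, *A Frobenius homomorphism for Lusztig's quantum groups over arbitrary roots of unity*, arXiv:1406.0865.

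[LTV] I. Losev, A. Tsymbaliuk, T. Vu, *On De Concini–Kac forms of quantum groups*, arXiv:2601.06696.

[Lu] G. Lusztig, *Introduction to quantum groups*, Progr. Math. **110**, Birkhäuser, 1993.

[Mc] K. McGerty, *Hall algebras and quantum Frobenius*, Duke Math. J. **154** (2010), 181–206.

[MM] J. Milnor, J. Moore, *On the structure of Hopf algebras*, Ann. of Math. **81** (1965), 211–264.

[Sc] M. Scheunert, *Generalized Lie algebras*, J. Math. Phys. **20** (1979), 712–720.

[Ta] T. Tanisaki, *Killing forms, Harish-Chandra isomorphisms, and universal R-matrices for quantum algebras*, Internat. J. Modern Phys. A **7**, Suppl. 1B (1992), 941–961.
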